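# Null space, stability exponent and singular values of the planar interior problem of tomography: an approach through two complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study functions supported in a convex planar set $U$ whose integrals vanish on all lines meeting a convex region of interest $D$. We show that these null functions are governed by one domain $\Omega\subset\mathbb{CP}^2$, the complement of the complexified ellipses lying between $D$ and $U$. Up to explicit factors, every null function extends holomorphically to $\Omega$, and every bounded holomorphic function on $\Omega$ gives a null function. For the interior problem with a known subregion $K$, this yields the optimal Hölder exponent at every point of $D$. It also yields the asymptotics $\log(1/\sigma_n)\sim(2n/\operatorname{cap}(K,\Omega))^{1/2}$ of the singular values. The exponent can be strictly larger than the one obtained on any single line.

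## 1 Introduction

Let $D$ and $U$ be bounded open convex subsets of $\mathbb R^2$ with $0\in D$ and $\overline D\subset U$. The interior problem asks for a function supported in $\overline U$, given its integrals over the lines that meet $D$. Two solutions differ by an element of
$$\mathcal N=\{f\in L^2(\mathbb R^2):\ f=0\text{ off }\overline U,\ \ \mathcal Rf=0\text{ on almost every line meeting }D\},$$
where $\mathcal R$ is the Radon transform. To restore uniqueness, one assumes that the function is also known on a compact set $K\subset D$. We take $K$ to be the closure of a nonempty open set with Lipschitz boundary. How firmly this fixes the solution is measured by the operator
$$T:\mathcal N\to L^2(K),\qquad Tf=f|_K .$$

Bertola, Katsevich and Tovbis [BKT1] studied the counterpart of $T$ on a single line. Its singular values decay like $e^{-cn}$, where $c$ is given by a period of a hyperelliptic surface. Here we treat the planar problem itself and answer three questions.

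- Which functions belong to $\mathcal N$?
- How large can a null function be at $x\in D$ if it is small on $K$?
- How fast do the singular values of $T$ decay?

Let $\mathcal Q$ be the convex cone of nonzero real polynomials $q$ of degree at most two with $q\ge0$ on $D$ and $q\le0$ on $\mathbb R^2\setminus U$. For such $q$, the set $\{q>0\}$ is the inside of an ellipse lying between $D$ and $U$. We call $q$ *normalized* if $q(0)=1$. The normalized elements form a compact set.

We assume that some $q_0\in\mathcal Q$ is positive on $\overline D$ and negative off $U$, and we normalize it. By a theorem of Hägg [Hä], this holds exactly when $\mathcal N$ contains a nonzero function with compact support in $U$. Fix $c>0$ so small that $q_1=q_0+c$ has the same sign properties, and put $m=(\sqrt{q_0}+\sqrt{q_1})^{-3}$.

Embed $\mathbb C^2$ in $\mathbb P=\mathbb{CP}^2$ by $z\mapsto[1:z_1:z_2]$, regard each $q$ as a quadratic form on $\mathbb C^3$, and define the open set
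$$\Omega=\{z\in\mathbb P:\ q(z)\ne0\ \text{ for all }q\in\mathcal Q\}.$$
We write $\|\cdot\|_S$ for the supremum norm on a set $S$.

**Theorem 1.1.** *The set $\Omega$ is connected, and the following hold.*

*(a) For $f\in\mathcal N$, the function $\sqrt{q_0}\,f$ extends from $D$ to a holomorphic function $\Phi_f$ on $\Omega$ that vanishes on the line at infinity. The map $f\mapsto\Phi_f$ is injective, and $\|\Phi_f\|_S\le C_S\|f\|_{L^2}$ for each compact $S\subset\Omega$.*

*(b) For every bounded holomorphic $\Psi$ on $\Omega$ and every polynomial $p$ of degree at most one, there is $f\in\mathcal N$ with $f=pm\Psi$ on $D$ and $\|f\|_{L^\infty}\le C_p\|\Psi\|_\Omega$.*

*(c) The functions $\Phi_f$ are dense, for locally uniform convergence, among all holomorphic functions on $\Omega$ that vanish on the line at infinity.*

**Corollary 1.2.** *The analytic wave front set of every $f\in\mathcal N$ is contained in $\{(x,t\nabla q(x)):q\in\mathcal Q,\ q(x)=0,\ t\neq0\}$. Moreover, $f=0$ outside $\bigcup_{q\in\mathcal Q}\{q\ge0\}$.*

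Call a plurisubharmonic (psh) function $v$ on $\Omega$ *admissible* if $v\le0$ on $\Omega$ and $v\le-1$ on $K$. With $dd^c=\frac i\pi\partial\bar\partial$, put
$$\omega(z)=\inf\{-v(z):v\text{ admissible}\},\qquad \operatorname{cap}(K,\Omega)=\sup\Big\{\int_K(dd^cv)^2:\ v\text{ psh},\ -1\le v\le0\Big\}.$$
Then $0<\omega\le1$ on $D$ (see Section 7.2), and the capacity is positive and finite.

**Theorem 1.3.** *For $x\in D$ let*
$$M(x,\varepsilon)=\sup\{|f(x)|:\ f\in\mathcal N,\ \|f\|_{L^2}\le1,\ \|f\|_{L^2(K)}\le\varepsilon\}.$$
*Then $M(x,\varepsilon)=\varepsilon^{\omega(x)+o(1)}$ as $\varepsilon\to0$. For each $\eta>0$, the bound $M(x,\varepsilon)\le C\varepsilon^{\omega(x)-\eta}$ holds uniformly for $x$ in compact subsets of $D$.*

**Theorem 1.4.** *The operator $T$ is compact, and its singular values satisfy*
$$\lim_{n\to\infty}\frac{\log(1/\sigma_n)}{\sqrt n}=\Big(\frac{2}{\operatorname{cap}(K,\Omega)}\Big)^{1/2}.$$

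These results concern the plane and exact projections. Since null functions produce no data, $\omega$ also bounds from above the exponent of any estimate that allows noisy projections. We do not claim that this bound is attained in the noisy case.

Section 2 reviews earlier work. Section 3 extends a null function along complex lines. Section 4 contains the main step, the continuation to $\Omega$ along ellipses. Theorems 1.1, 1.3 and 1.4 are proved in Sections 5, 6 and 7. The appendix collects the tools from complex analysis.

## 2 Motivation from tomography and earlier results

Restricting the X-ray beam to a region of interest lowers the dose but destroys uniqueness. Radial null functions are classical [Na, Section VI.4], and Maass [Ma] analysed the interior transform for concentric discs. Boman [Bo] conjectured that null functions exist for every nested convex pair. Hägg [Hä] disproved this by establishing the ellipse criterion quoted above, using a Hardy space model for operator pencils. His theorem decides whether null functions exist, while Theorem 1.1 identifies them.

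Uniqueness with a known subregion was proved in [YYWW, KCND]. The quantitative theory has proceeded one line at a time. The Gelfand–Graev formula [GG] converts the data into a truncated Hilbert transform on each line through $D$. The Nevanlinna principle then gives stability estimates [CNDK]. The null space and the singular value decomposition on a line were found in [KT, BKT1], and the instability of the resulting continuation was measured in [BKT2].

This reduction ignores the fact that the restrictions to different lines come from one function. Corollary 1.2 shows how much is lost. If $U$ is a polygon, the interior data alone determine the object near its corners. If $\partial U$ is smooth, the possible singular directions of a null function shrink to the normal as $x\to\partial U$, although a wide cone of directions remains invisible in the microlocal sense of [Qu].

The shape of $\Omega$ has a model in quantum field theory. The Jost–Lehmann–Dyson domain [JL, Dy] is the complement of a family of admissible hyperboloids. Our crossing ellipses are modelled on the doubly inadmissible hyperbolas that Bros, Messiah and Stora [BMS] used to construct it. To make the continuation single valued for general convex sets, we select the ellipses by a Chebyshev alternation argument.

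Once $\Omega$ is known, Theorem 1.3 rests on the two constants principle and Bremermann's Hartogs domain argument. Theorem 1.4 rests on the solution of Kolmogorov's entropy problem by Zakharyuta [Za] and Nivoche [Ni] (see also [BN]), in the form proved for Stein manifolds by Finski [Fi].

## 3 Null functions on complex lines

A non-real point $z\in\mathbb P$ lies on exactly one complexified real line $\ell_z$, namely the line through $z$ and $\bar z$. Let $\Omega_D$ consist of $D$ and the non-real points $z$ for which $\ell_z$ meets $D$. Thus
$$\Omega_D=\{a+ty:\ a\in D,\ y\in S^1,\ t\in(\mathbb C\setminus\mathbb R)\cup\{0\}\}$$
is a connected open subset of $\mathbb C^2$.

For $q\in\mathcal Q$ we have $q(a+ty)=c(t-t_-)(t_+-t)$ with $c>0$ and $t_-<0<t_+$. So $q$ omits $(-\infty,0]$ on $\Omega_D$. Hence $\Omega_D\subset\Omega$, and the principal branch of $\sqrt q$ is holomorphic on $\Omega_D$.

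Call $f\in\mathcal N$ *regular* if it is $C^2$ and has compact support in $U$.

**Lemma 3.1.** *A regular $f$ extends from $D$ to a holomorphic function $F$ on $\Omega_D$, and*
$$F(a+ty)=\pm\frac1{\pi i}\int_{\mathbb R}\frac{f(a+sy)}{s-t}\,ds,\qquad a\in D,\ y\in S^1,\ \pm\operatorname{Im}t>0. \tag{3.1}$$

*Proof.* Put
$$F(z)=\frac1{4\pi^2}\int_{S^1}\int_{\mathbb R}\frac{\partial_s\mathcal Rf(\theta,s)}{z\cdot\theta-s}\,ds\,d\theta .$$
For $z\in\Omega_D$, the equation $z\cdot\theta=s$ forces the line $(\theta,s)$ to meet $D$. So $F$ is holomorphic on $\Omega_D$. For real $z$, the principal value of the integral equals $f(z)$ by Radon's inversion formula.

The inner integral is a bounded function of $z\cdot\theta$. It is continuous up to the real axis from either side and tends to zero at infinity. The Plemelj formulas and dominated convergence show that $t\mapsto F(a+ty)$ tends to zero at infinity and has continuous boundary values whose sum is $2f(a+ty)$. Liouville's theorem now gives (3.1), which is a form of the Gelfand–Graev formula. ∎

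Put $\Phi=\sqrt{q_0}\,F$. By (3.1),
$$\|\Phi\|_{\Omega_D}\le C\|f\|_{C^2}. \tag{3.2}$$
Let $U_0$ be the convex hull of $\operatorname{supp}f\cup\{q_0\ge0\}$, a compact subset of $U$. Then
$$\Phi(z)-\Phi(\bar z)\to0\quad\text{as }z\to x,\ z\in\Omega_D,\qquad\text{for every }x\in\mathbb R^2\setminus U_0. \tag{3.3}$$
Indeed, $F(z)+F(\bar z)$ is twice the Poisson integral of $f$ along $\ell_z$, so it tends to zero. The sum $\sqrt{q_0(z)}+\sqrt{q_0(\bar z)}$ also tends to zero, because $q_0(x)<0$.

## 4 Continuation along ellipses

**Theorem 4.1.** *Let $U_0$ be compact and convex, with $D\subset U_0\subset U$. Every bounded holomorphic function $\Phi$ on $\Omega_D$ satisfying (3.3) extends holomorphically to $\Omega$ with the same bound. The set $\Omega$ is connected.*

### 4.1 Crossing ellipses

An ellipse $\gamma\subset\mathbb R^2$ is *crossing* if it contains four points $a_1,b_1,a_2,b_2$, in this cyclic order, with $a_1,a_2\in D$ and $b_1,b_2\notin U_0$. Its complexification $\gamma^{\mathbb C}\subset\mathbb P$ is a sphere, cut by $\gamma$ into two conjugate discs. A path in $\gamma^{\mathbb C}$ is *allowed* if it starts on $\gamma\cap D$ and all its other points are non-real.

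**Lemma 4.2.** *If $\gamma$ is crossing, then $\Phi$ continues analytically, as a function of two variables, along every allowed path. The resulting germ $\Phi_{\gamma,z}$ depends only on $\gamma$ and the endpoint $z$. It is bounded by $\|\Phi\|_{\Omega_D}$.*

*Proof.* The chords $[a_1,a_2]$ and $[b_1,b_2]$ intersect. We can therefore lift the four points to vectors in $\mathbb R^3$, with positive zeroth coordinate, so that $a_1+a_2=b_1+b_2$. Put
$$Y(t)=b_1-t_1a_1-t_2a_2,\qquad t\in\mathbb C^2 .$$
Then $t\mapsto[Y(t)]$ is a chart on the complement of the line $a_1a_2$, with $Y(0,0)=b_1$ and $Y(1,1)=-b_2$.

*Step 1: extension to a tube.* If $\operatorname{Im}t_1$ and $\operatorname{Im}t_2$ are both positive or both negative, then $\operatorname{Im}Y(t)$ represents a point of $[a_1,a_2]$. Hence $[Y(t)]\in\Omega_D$.

Let $\mathcal C\subset\mathbb R^3$ be the closed convex cone over $U_0$. Choose $\delta>0$ so small that $Y(-\delta,-\delta)\notin\mathcal C$ and $Y(1+\delta,1+\delta)\notin-\mathcal C$, and put $J=(-\delta,1+\delta)$. For $t\in J^2$, both differences
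$$Y(-\delta,-\delta)-Y(t),\qquad Y(t)-Y(1+\delta,1+\delta)$$
are positive combinations of $a_1$ and $a_2$, so they belong to $\mathcal C$. It follows that $Y(t)\notin\pm\mathcal C$. Thus $[Y(t)]$ is a real point outside $U_0$, and it is finite for almost every $t\in J^2$.

The function
$$\zeta_j=\log\frac{t_j+\delta}{1+\delta-t_j}$$
maps $(\mathbb C\setminus\mathbb R)\cup J$ conformally onto the strip $|\operatorname{Im}\zeta_j|<\pi$. In the variables $\zeta$, the function $\Phi$ satisfies the hypotheses of Lemma A.1, by (3.3). We obtain a holomorphic function $\widetilde\Phi$, with the same bound, on the tube
$$\mathcal T=\{|\operatorname{Im}\zeta_1|<\pi,\ |\operatorname{Im}\zeta_2|<\pi,\ |\operatorname{Im}\zeta_1-\operatorname{Im}\zeta_2|<\pi\}.$$

*Step 2: the tube contains $\gamma^{\mathbb C}\setminus\gamma$.* Let $q$ be the quadratic form of $\gamma$, positive inside, and let $q(\cdot,\cdot)$ be its polarization. The numbers $\alpha_j=q(b_1,a_j)$ are positive. Since $q(Y(1,1))=0$, we have $q(a_1,a_2)=\alpha_1+\alpha_2$. Therefore
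$$q(Y(t))=-2\big[\alpha_1t_1(1-t_2)+\alpha_2t_2(1-t_1)\big].$$
So the non-real points of $\gamma^{\mathbb C}$ satisfy
$$\alpha_1w_1+\alpha_2w_2=0,\qquad w_j=\frac{t_j}{1-t_j}. \tag{4.1}$$
At such a point, $t_1$ and $t_2$ lie in opposite half-planes, and $|\arg w_1|+|\arg w_2|=\pi$.

Now $\pi-|\arg w_j|$ is the angle under which $(0,1)$ is seen from $t_j$. Likewise, $\pi-|\operatorname{Im}\zeta_j|$ is the angle under which the longer interval $J$ is seen. Hence $|\operatorname{Im}\zeta_1|+|\operatorname{Im}\zeta_2|<\pi$, and the point lies in $\mathcal T$.

*Step 3: agreement near $\gamma\cap D$.* As a point of $\gamma^{\mathbb C}$ tends to $a_1$, we have $t_1\to\infty$, and (4.1) gives $t_2\to\alpha_1/(\alpha_1+\alpha_2)\in(0,1)$. For a non-real point close to $a_1$, join $(\zeta_1,\zeta_2)$ to $(\zeta_1,\bar\zeta_2)$ by a segment. This segment lies in the convex set $\mathcal T$. Its image in $\mathbb P$ stays close to $a_1$, hence in $\Omega_D$. Near its end, $\widetilde\Phi=\Phi$ by construction.

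Thus $\widetilde\Phi=\Phi$ near all non-real points of $\gamma^{\mathbb C}$ close to $a_1$. The same holds at $a_2$.

Any other point $a\in\gamma\cap D$ can replace the point $a_j$ that lies on the same arc between $b_1$ and $b_2$. The old and new extensions agree near the retained point, hence along both discs. So $\widetilde\Phi$ also agrees with $\Phi$ near the non-real points close to $a$. Therefore $\widetilde\Phi$ gives the continuation along every allowed path. ∎

### 4.2 Extremal ellipses

For $0<s\le1$ let $\mathcal Q_s$ be the cone $\mathcal Q$ for the pair $(sD,U)$. An ellipse $\{q=0\}$ is *extremal* if, for some $s<1$, we have $q\in\mathcal Q_s$ and the ellipse contains points $a_1,b_1,a_2,b_2$ in cyclic order with $a_j\in s\overline D$ and $b_j\in\partial U$. Extremal ellipses are crossing.

Let $Z=\{\operatorname{Im}(\bar z_1z_2)=0\}\subset\mathbb P$. This is the union of the complexified real lines through the origin. It contains all real points, and its non-real points lie in $\Omega_D$.

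**Lemma 4.3.** *The non-real points of a complexified extremal ellipse lie in $\Omega\setminus Z$. Each $z\in\Omega\setminus Z$ lies on exactly one such ellipse $\gamma(z)^{\mathbb C}$, and $\gamma(z)$ depends continuously on $z$.*

*Proof.* Let $z$ be a non-real point of a complexified ellipse $\{q=0\}$, and let $\lambda$ be a real linear form defining $\ell_z$. This line meets the conic only at $z$ and $\bar z$. So we may take $\lambda>0$ on the real ellipse. By restriction to $\ell_z$, every real quadratic form vanishing at $z$ can be written as
$$q'=cq+\lambda\mu, \tag{4.2}$$
with $c\in\mathbb R$ and $\mu$ a real linear form.

*Uniqueness.* Suppose that $q\in\mathcal Q_s$ is extremal, and that $q'\in\mathcal Q_{s'}$ vanishes at $z$, where $s'\ge s$. In (4.2) we then have $\mu\ge0$ at $a_1,a_2$ and $\mu\le0$ at $b_1,b_2$. The two chords cross, so $\mu$ vanishes at all four points. Hence $q'=cq$.

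This proves uniqueness. It also excludes $q'\in\mathcal Q$, because $q$ vanishes at $a_1\in D$. Thus $z\in\Omega$. Finally $z\notin Z$, since every real line through the origin meets the conic in two real points.

*Existence.* Let $z\in\Omega\setminus Z$, and let $\lambda$ define $\ell_z$. The real polynomial
$$x\mapsto\epsilon\lambda(x)^2-|z_2x_1-z_1x_2|^2 \tag{4.3}$$
vanishes at $z$. For small $\epsilon>0$ it defines a small ellipse around the origin, so it belongs to some $\mathcal Q_{s_0}$.

The pairs $(s,q)$ with $s_0\le s\le1$, $q\in\mathcal Q_s$, $q(0)=1$ and $q(z)=0$ form a compact set. Choose one with maximal $s$. Then $s<1$, because $z\in\Omega$. Let $\gamma$ be the ellipse of $q$, and put $A=\gamma\cap s\overline D$ and $B=\gamma\cap\partial U$.

Suppose $\gamma$ is not extremal. Then the compact sets $A$ and $B$ lie on disjoint closed arcs, or one of them is empty. So some linear form $\mu$ is positive on $A$ and negative on $B$. Take $\lambda>0$ on $\gamma$. For small $\epsilon>0$, the form $q+\epsilon\lambda\mu$ is positive on $s\overline D$ and negative on the compact set $\mathbb{RP}^2\setminus U$. It also vanishes at $z$. This contradicts the maximality of $s$.

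*Continuity.* Let $z_n\to z$ in $\Omega\setminus Z$. By (4.3), the maximal values $s_n$ stay away from zero. Pass to a subsequence along which $s_n$, the normalized polynomials and the four contact points converge. The limit ellipse passes through $z$, so its parameter satisfies $s<1$. Its two limit chords intersect and have no common endpoint. It is therefore extremal, and uniqueness identifies it with $\gamma(z)$. ∎

### 4.3 Proof of Theorem 4.1

For $z\in\Omega\setminus Z$ put $\Phi^*(z)=\Phi_{\gamma(z),z}(z)$.

Let $z'$ be close to $z$. A real affine map close to the identity carries $\gamma(z)$ to $\gamma(z')$. So a fixed allowed path ending at $z$ is uniformly close to an allowed path in $\gamma(z')^{\mathbb C}$ ending at $z'$. Continuation along sufficiently close paths gives the same germ. Thus $\Phi^*$ coincides near $z$ with $\Phi_{\gamma(z),z}$. In particular, $\Phi^*$ is holomorphic.

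The set $\Omega_D\setminus Z$ has two components, exchanged by conjugation. Indeed, the component where $\operatorname{Im}(\bar z_1z_2)>0$ is parametrized by
$$z=s\theta+t\theta^\perp,\qquad \theta\in S^1,\quad 0<s<\sup_{a\in D}a\cdot\theta,\quad \operatorname{Im}t>0 .$$
Take any extremal ellipse. At its non-real points close to $a_1$, the germs of $\Phi^*$ and $\Phi$ agree. These points occur in both components. Hence $\Phi^*=\Phi$ on $\Omega_D\setminus Z$.

Together, $\Phi$ and $\Phi^*$ define a holomorphic function on $\Omega\setminus\mathbb{RP}^2$ bounded by $\|\Phi\|_{\Omega_D}$. The real points are removable by (A.3).

Finally, each point of the dense subset $\Omega\setminus Z$ is joined to $\Omega_D$ inside a disc of its extremal ellipse. So $\Omega$ is connected. ∎

**Remark 4.4.** This section did not use $q_0$. If $\mathcal Q$ is empty, then $\Omega=\mathbb P$. Theorem 4.1 applied to $F^2$ then shows that $F$ is constant, hence zero. This gives another proof of the necessity in Hägg's criterion for smooth functions.

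## 5 Description of the null space

### 5.1 Approximation by bounded functions

Let $q,q'\in\mathcal Q$. Since $\mathcal Q$ is a convex cone, $q/q'$ omits $(-\infty,0]$ on $\Omega$. For normalized $q,q'$ put
$$g_{q,q'}=\frac{\sqrt{q/q'}-1}{\sqrt{q/q'}+1},\qquad \rho=\max_{q,q'}|g_{q,q'}| .$$
The function $\rho$ is continuous and psh on $\Omega$, with $\rho(0)=0$ and $\rho<1$.

The cone $\mathcal Q$ spans all quadratic forms, because $q_0$ is an interior point. So at each point of $\partial\Omega$ some $q$ vanishes and some $q'$ does not. Hence $\rho\to1$ at $\partial\Omega$. Thus $\Omega$ is a hyperconvex domain in the affine manifold $\mathbb P\setminus\{q_0=0\}$, and in particular it is Stein.

Let $\Omega_r$ be the component of $\{\rho<r\}$ containing the origin. These hyperconvex domains are relatively compact in $\Omega$, and they exhaust it as $r\to1$.

**Lemma 5.1.** *Let $S\subset\Omega$ be compact and $\eta>0$. For every $r$ sufficiently close to $1$ there is $C$ with the following property. If $\Psi$ is holomorphic on $\Omega_r$ with $|\Psi|\le1$, and $0<\varepsilon<1$, then some holomorphic function $\Psi_\varepsilon$ on $\Omega$ satisfies*
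$$\|\Psi_\varepsilon\|_\Omega\le C\varepsilon^{-\eta},\qquad \|\Psi-\Psi_\varepsilon\|_S\le C\varepsilon .$$

*Proof.* Fix $r_0$ with $\max_S\rho<r_0<1$. Choose $r_1\in(r_0,1)$ with $\log(1/r_1)\le\eta\log(r_1/r_0)$. Let $r_1<r_2<r$, with $r$ so large that $S\subset\Omega_r$.

Choose finitely many functions $g_1,\dots,g_N$ from the family $g_{q,q'}$ such that $\max_j|g_j|>r_2$ on $\partial\Omega_r$. Include five functions $g_{q,q_0}$ whose forms $q$, together with $q_0$, are a basis. By the Veronese embedding, these five functions embed $\Omega$. So $g=(g_1,\dots,g_N)$ embeds
$$P=\{z\in\Omega_r:\ \max_j|g_j(z)|<r_2\}$$
as a closed submanifold of the polydisc of radius $r_2$.

By (A.4), $\Psi=G\circ g$ on $P$, where $G$ is holomorphic in that polydisc and bounded by $C$ in the polydisc of radius $r_1$. Let $G_n$ be its Taylor polynomial of total degree $n$. Cauchy's estimates for the homogeneous terms give
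$$\|G_n\circ g\|_\Omega\le Cr_1^{-n},\qquad \|\Psi-G_n\circ g\|_S\le C(r_0/r_1)^n .$$
Take the least $n$ with $(r_0/r_1)^n\le\varepsilon$. ∎

### 5.2 Proof of Theorem 1.1

**(a)** For regular $f$, Theorem 4.1 and (3.2) give an extension with $\|\Phi_f\|_\Omega\le C\|f\|_{C^2}$.

The line integral of $f$ vanishes, so (3.1) gives $F(a+ty)=O(|t|^{-2})$. Hence $\Phi_f$ vanishes at the real points of the line at infinity $L_\infty$. The set $\Omega\cap L_\infty$ is connected. To see this, identify a definite binary quadratic form, up to scale, with its root in the upper half-plane. This is the Klein model, so $L_\infty\setminus\Omega$ consists of two conjugate compact, hyperbolically convex sets. Therefore $\Phi_f=0$ on $\Omega\cap L_\infty$.

Now let $f\in\mathcal N$ be arbitrary. Cutting off the fundamental solution of $\Delta^2$ gives $\delta_0=\Delta^2E_1+E_2$. Here $E_1,E_2$ are supported in $\{|x|\le\epsilon\}$, and convolution with either one maps $L^2$ to $H^4\subset C^2$. Thus
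$$f=\Delta^2f_1+f_2,\qquad f_j=f*E_j,\qquad \|f_j\|_{C^2}\le C_\epsilon\|f\|_{L^2}. \tag{5.1}$$
The $f_j$ are regular null functions for the pair
$$D^\epsilon=\{x\in D:\operatorname{dist}(x,\partial D)>\epsilon\},\qquad U^\epsilon=\{x:\operatorname{dist}(x,U)<2\epsilon\}.$$
The corresponding cones $\mathcal Q^\epsilon$ decrease to $\mathcal Q$. By compactness, the domains $\Omega^\epsilon$ exhaust $\Omega$.

The operators $\nabla_j=\partial_j-\partial_jq_0/(2q_0)$ have holomorphic coefficients on $\mathbb P\setminus\{q_0=0\}$. They preserve vanishing on $L_\infty$ and satisfy $\nabla_j(\sqrt{q_0}\,g)=\sqrt{q_0}\,\partial_jg$. Hence
$$\Phi_f=(\nabla_1^2+\nabla_2^2)^2\Phi_{f_1}+\Phi_{f_2}$$
extends $\sqrt{q_0}\,f$ from $D^\epsilon$ to $\Omega^\epsilon$. These extensions are compatible because each $\Omega^\epsilon$ is connected. Cauchy's estimates give the bound on compact sets.

If $\Phi_f=0$, then $f_1$ and $f_2$ vanish on $D^\epsilon$. Their extensions $F$ vanish as well, and (3.1) gives $f_1=f_2=0$. So $f=0$.

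**(b)** On $\Omega_D$ we have $\operatorname{Re}\sqrt{q_1/q_0}>0$. Therefore
$$|\sqrt{q_0}+\sqrt{q_1}|^2\ge\max(|q_0|,|q_1|)\ge c'(1+|z|)^2 .$$
So $F=pm\Psi$ is holomorphic on $\Omega_D$, with $|F|\le C(1+|z|)^{-2}\|\Psi\|_\Omega$.

For $y\in S^1$, Fatou's theorem allows us to define
$$f_y(x)=\tfrac12\big[F(x+i0y)+F(x-i0y)\big]$$
almost everywhere in the strip $D+\mathbb Ry$. By Cauchy's theorem, $f_y$ integrates to zero on the lines of this strip. It equals $F$ on $D$. It vanishes outside $\overline U$, since there $\Psi$ is continuous and the two boundary values of $m$ are opposite.

It remains to check that $f_y=f_{y'}$ where both are defined. Let $x\notin\overline D$ lie in both strips. Choose the signs of $y,y'$ so that both point from $x$ towards $D$. By convexity, there are a neighbourhood $V$ of $x$ and an open convex cone $\Gamma\ni y,y'$ with $V\pm i\Gamma\subset\Omega_D$. By (A.2), the boundary values do not depend on the direction in $\Gamma$. Hence the $f_y$ define one function $f\in\mathcal N$ with the required properties.

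**(c)** The functions $1/q_0$, $z_1/q_0$ and $z_2/q_0$ generate the ideal sheaf of $L_\infty$ in $\Omega$. Also,
$$\sqrt{q_0}\,m=q_0^{-1}\big(1+\sqrt{q_1/q_0}\big)^{-3},$$
and the last factor is holomorphic and nowhere zero on $\Omega$. By Cartan's Theorem B, every holomorphic function vanishing on $L_\infty$ is a sum of three terms $\sqrt{q_0}\,pm\Psi$ with $\Psi$ holomorphic on $\Omega$. Approximate each $\Psi$ by Lemma 5.1 and apply (b). ∎

### 5.3 Proof of Corollary 1.2

By (5.1) and the convergence $\mathcal Q^\epsilon\downarrow\mathcal Q$, it suffices to prove the first assertion for regular $f$. Since $f$ is analytic in $D$, we fix $x\notin D$.

The set $\Lambda=\{\nabla q(x):q\in\mathcal Q,\ q(x)=0\}$ is either empty or a convex cone with compact base. The open convex cone $\Gamma_x=\{y:y\cdot\xi>0\text{ for all }\xi\in\Lambda\}$ contains $-x$. Let $\Gamma\subset\Gamma_x\cup\{0\}$ be a closed pointed convex cone with $-x$ in its interior.

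Since $\operatorname{Im}q(x'+iy)=\nabla q(x')\cdot y$, compactness gives
$$|q(x'\pm iy)|\ge c|y|$$
for all normalized $q\in\mathcal Q$, all $x'$ near $x$ and all small $y\in\Gamma$. So these two wedges lie in $\Omega$. On them, $F=\Phi_f/\sqrt{q_0}$ continues holomorphically and is $O(|y|^{-1/2})$.

The sum of the two boundary values of $F$ is $2f$. By (A.2), the analytic wave front set of $f$ at $x$ lies in the dual cone of $\Gamma$ or in its negative. Varying $\Gamma$ leaves only $\pm\Lambda$.

The set $\bigcup_{q}\{q\ge0\}$ is compact and star-shaped, so its complement is connected. There $f$ is analytic and vanishes near infinity. Hence it vanishes throughout. ∎

## 6 Stability estimates

Let $\eta\in(0,1/2)$ and $K\subset\Omega_r$. The Gagliardo–Nirenberg inequality on $K$ bounds $\|\Psi\|_K$ by $C_k\|\Psi\|_{L^2(K)}^{1-1/k}\|\Psi\|_{H^k(K)}^{1/k}$. Taking $k$ large and using Cauchy's estimates, we get
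$$\|\Psi\|_K\le C\|\Psi\|_{L^2(K)}^{1-\eta}\|\Psi\|_{\Omega_r}^{\eta} \tag{6.1}$$
for holomorphic $\Psi$ on $\Omega_r$.

*Proof of Theorem 1.3.* Let $S\supset K$ be a compact subset of $D$, and let $x\in S$. Choose $r$ as in Lemma 5.1.

*Upper bound.* Let $f\in\mathcal N$ satisfy $\|f\|_{L^2}\le1$ and $\|f\|_{L^2(K)}\le\varepsilon$. By Theorem 1.1(a) and (6.1), $\|\Phi_f\|_{\Omega_r}\le C$ and $\|\Phi_f\|_K\le C\varepsilon^{1-\eta}$. Lemma 5.1 gives $\Psi$ with
$$\|\Psi\|_\Omega\le C\varepsilon^{-\eta},\qquad\|\Psi\|_K\le C\varepsilon^{1-\eta},\qquad\|\Phi_f-\Psi\|_S\le C\varepsilon .$$
The function $\log(\varepsilon^\eta|\Psi|/C)/\log(1/\varepsilon)$ is admissible. Hence $|\Psi(x)|\le C\varepsilon^{\omega(x)-\eta}$. Since $\omega\le1$, the same bound holds for $|f(x)|$ with a larger constant.

*Lower bound.* Write $\omega=\omega(x)$. We first find a holomorphic function $h$ on $\Omega$ and an integer $j\ge1$ such that
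$$\|h\|_{\Omega_r}\le1,\qquad\|h\|_K\le e^{-j},\qquad|h(x)|\ge e^{-j(\omega+2\eta)}. \tag{6.2}$$

Take an admissible $v$ with $v(x)>-\omega-\eta$. The psh function $v(z)+\log|w|$ on $\Omega\times\mathbb C$ is nonpositive on the compact set
$$X=(\overline{\Omega_r}\times\{|w|\le1\})\cup(K\times\{|w|\le e\}).$$
It is positive at $(x,w_0)$, where $w_0=e^{\omega+\eta}$. By (A.5), there is a holomorphic $G$ with $G(x,w_0)=1$ and $\theta=\|G\|_X<1$.

Expand $(G/\theta)^n=\sum_jh_{n,j}(z)w^j$. By Cauchy's estimates, every $h_{n,j}$ satisfies the first two conditions in (6.2). If the third failed for all $j\geq 1$, then evaluation at $(x,w_0)$ would give $\theta^{-n}\le\sum_{j\ge0}e^{-j\eta}$. This is false for large $n$, which proves (6.2).

Now let $N=\lceil\log(1/\varepsilon)/j\rceil$, and apply Lemma 5.1 to $h^N$ with $\varepsilon^2$ in place of $\varepsilon$. For small $\varepsilon$, the result $\Psi$ satisfies
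$$\|\Psi\|_\Omega\le C\varepsilon^{-2\eta},\qquad\|\Psi\|_K\le C\varepsilon,\qquad|\Psi(x)|\ge c\,\varepsilon^{\omega+2\eta}.$$
Apply Theorem 1.1(b), with $p=1$, to a small constant multiple of $\varepsilon^{2\eta}\Psi$. This gives $M(x,\varepsilon)\ge c\,\varepsilon^{\omega+4\eta}$. Since $\eta$ is arbitrary, the theorem follows. ∎

## 7 Asymptotics of the singular values

### 7.1 Proof of Theorem 1.4

Compactness follows from Theorem 1.1(a) and Montel's theorem.

Let $\mathcal B\subset L^2(K)$ be the image under $T$ of the unit ball of $\mathcal N$. Let $\mathcal A_r$ be the set of restrictions to $K$ of holomorphic functions on $\Omega_r$ bounded by one. Write $H_\varepsilon$ for the logarithm of the least number of $\varepsilon$-balls needed to cover a set. Multiplication by $\sqrt{q_0}$ or by $m$ is an isomorphism of $L^2(K)$.

By Theorem 1.1(a), $\sqrt{q_0}\,\mathcal B\subset C\mathcal A_r$. Hence
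$$H_{C\varepsilon}(\mathcal B,L^2(K))\le H_\varepsilon(\mathcal A_r,C(K)).$$

Conversely, fix $\eta>0$ and take $r$ close to $1$. By Lemma 5.1 and Theorem 1.1(b), each element of $m\mathcal A_r$ lies within $C\varepsilon$ of $C\varepsilon^{-\eta}\mathcal B$. So an $\varepsilon^{1+\eta}$-cover of $\mathcal B$ gives a $C\varepsilon$-cover of $\mathcal A_r$ in $L^2(K)$. Applying (6.1) to differences of elements in the same ball, we obtain
$$H_{C\varepsilon^{1-\eta}}(\mathcal A_r,C(K))\le H_{\varepsilon^{1+\eta}}(\mathcal B,L^2(K)).$$

The set $K$ is not pluripolar, because it contains an open subset of $\mathbb R^2$. Apply (A.6) to both inequalities, and let $r\to1$ and $\eta\to0$. This gives
$$H_{e^{-k}}(\mathcal B,L^2(K))\sim\tfrac13\operatorname{cap}(K,\Omega)\,k^3,\qquad k\to\infty. \tag{7.1}$$

Put $\nu(k)=\#\{n:\sigma_n>e^{-k}\}$ and
$$I(k)=\int_{-\infty}^k\nu(t)\,dt=\sum_n(k+\log\sigma_n)_+ .$$
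The set $\mathcal B$ is a complex ellipsoid with semiaxes $\sigma_n$. Comparing volumes in the span of the axes longer than $e^{-k}$, and then of those longer than $e^{-k}/2$, gives
$$2I(k)\le H_{e^{-k}}(\mathcal B,L^2(K))\le2I(k+\log6).$$
By (7.1), $I(k)\sim\operatorname{cap}(K,\Omega)k^3/6$. Since $\nu$ is nondecreasing, $\nu(k)\sim\operatorname{cap}(K,\Omega)k^2/2$. This is the assertion. ∎

### 7.2 Comparison with the problem on one line

Let $\ell$ be a real line meeting $D$. Remove the two segments $\ell\cap(\overline U\setminus D)$ from its projective complexification. The resulting annulus lies in $\Omega$. Let $\omega_\ell$ be the harmonic measure of $K\cap\ell$ in this annulus. When $K\cap\ell$ is a finite union of intervals, $\omega_\ell=\frac12-\operatorname{Re}\mathfrak g$, where $\mathfrak g$ is the $g$-function of [BKT1].

Restricting admissible functions to the annulus gives
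$$\omega(x)\ge\sup_{\ell\ni x}\omega_\ell(x)>0,\qquad x\in D. \tag{7.2}$$

**Equality for concentric discs.** Let $K,D,U$ be centred discs of radii $\kappa<1<R$. The circles of radii between $1$ and $R$ belong to $\mathcal Q$. So $z\mapsto z_1^2+z_2^2$ maps $\Omega$ holomorphically into $\widehat{\mathbb C}\setminus[1,R^2]$.

Let $u$ be the harmonic measure of $[0,\kappa^2]$ in this slit sphere. Then $-u(z_1^2+z_2^2)$ is admissible, so $\omega(x)\le u(|x|^2)$. The diameter through $x$ gives the reverse inequality. Thus, for $\kappa\le|x|<1$,
$$\omega(x)=\frac{\int_{|x|}^1W(t)\,dt}{\int_\kappa^1W(t)\,dt},\qquad W(t)=\big[(t^2-\kappa^2)(1-t^2)(R^2-t^2)\big]^{-1/2}.$$

**Strict inequality.** Suppose that $x_0$ is an inner point of a straight segment of $\partial D$. Every $q\in\mathcal Q$ is strictly concave, so $q(x_0)>0$. Hence $x_0\in\Omega$. Since $K$ is not pluripolar, the upper regularization of $-\omega$ is negative on $\Omega$. So $\omega$ is bounded below by a positive constant near $x_0$.

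On the other hand, let $x\to x_0$ inside $D$. On every line through $x$ that meets $K$, the distance from $x$ to a slit tends to zero, uniformly in the line. The lengths of the slits and their distances from $K$ stay bounded below. Hence $\sup_\ell\omega_\ell(x)\to0$. So (7.2) is strict near $x_0$, and no choice of a single line gives the true exponent there.

## Appendix A. Facts from several complex variables

The first fact is a classical form of the tube and edge-of-the-wedge theorems. We include its proof.

**Lemma A.1.** *Let $\Pi=(0,\pi)^2$, and let $\Psi$ be holomorphic and bounded by $M$ on $\mathbb R^2+i(\Pi\cup-\Pi)$. Suppose that, for almost every $\xi\in\mathbb R^2$,*
$$\Psi(\xi+i(\epsilon,\epsilon))-\Psi(\xi-i(\epsilon,\epsilon))\to0\quad\text{as }\epsilon\downarrow0 .$$
*Then $\Psi$ extends holomorphically, with the same bound, to the tube over the hexagon*
$$\mathsf H=\operatorname{conv}(\Pi\cup-\Pi)=\{|y_1|<\pi,\ |y_2|<\pi,\ |y_1-y_2|<\pi\}.$$

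*Proof.* The integral
$$\widehat\Psi(\tau)=\int_{\mathbb R^2+iy}\Psi(\zeta)\,e^{-\zeta\cdot\zeta-i\tau\cdot\zeta}\,d\zeta$$
is independent of $y\in\Pi$ and also of $y\in-\Pi$. The two values agree by dominated convergence. Hence $|\widehat\Psi(\tau)|\le CM\exp(\inf_{y\in\mathsf H}\tau\cdot y)$. Fourier inversion defines the extension and bounds it by $C(\zeta)M$. Applying this to $\Psi^n$ and letting $n\to\infty$ removes the constant. ∎

We also use the following results.

**(A.2)** Let $V\subset\mathbb R^2$ be open and $\Gamma$ an open convex cone. Suppose that $F$ is holomorphic and $O(|y|^{-N})$ at the points $x+iy$ with $x\in V$ and small $y\in\Gamma$. Then $F$ has a distributional boundary value that does not depend on the direction of approach. Its analytic wave front set lies in $V$ times the dual cone of $\Gamma$ [Hö1, Theorems 3.1.15 and 8.4.8].

**(A.3)** On a complex surface, closed sets of zero three-dimensional Hausdorff measure are removable for bounded holomorphic functions [Sh].

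**(A.4)** A holomorphic function on a closed submanifold of a polydisc extends to the polydisc, by Cartan's Theorem B [Hö2, Chapter VII]. By the open mapping theorem, the extension can be chosen so that on a given compact set it is bounded by a fixed multiple of the supremum of the original function.

**(A.5)** In a Stein manifold, the hull of a compact set with respect to psh functions equals its hull with respect to holomorphic functions [Hö2, Theorem 4.3.4], [FN].

**(A.6)** [Fi, Theorem 1.1 and the discussion preceding it] Let $\Omega$ be a hyperconvex Stein surface exhausted by relatively compact hyperconvex domains $\Omega_r$. Let $K\subset\Omega_r$ be compact and not pluripolar. With $\mathcal A_r$ as in Section 7.1, all limit points of
$$\frac{H_\varepsilon(\mathcal A_r,C(K))}{\log^3(1/\varepsilon)},\qquad\varepsilon\to0,$$
lie between $\frac13\operatorname{cap}(K,\Omega)$ and $\frac13\operatorname{cap}(K,\Omega_r)$. Moreover, $\operatorname{cap}(K,\Omega_r)\to\operatorname{cap}(K,\Omega)$ along the exhaustion.

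## References

[BN] O. F. Bandtlow, S. Nivoche, New solution of a problem of Kolmogorov on width asymptotics in holomorphic function spaces, *J. Eur. Math. Soc.* 24 (2022).

[BKT1] M. Bertola, A. Katsevich, A. Tovbis, Singular value decomposition of a finite Hilbert transform defined on several intervals and the interior problem of tomography: the Riemann–Hilbert problem approach, *Comm. Pure Appl. Math.* 69 (2016), 407–477.

[BKT2] M. Bertola, A. Katsevich, A. Tovbis, On Sobolev instability of the interior problem of tomography, *J. Math. Anal. Appl.* 438 (2016), 962–990.

[Bo] J. Boman, A hypersurface containing the support of a Radon transform must be an ellipsoid. II, *J. Inverse Ill-Posed Probl.* 29 (2021), 351–367.

[BMS] J. Bros, A. Messiah, R. Stora, A problem of analytic completion related to the Jost–Lehmann–Dyson formula, *J. Math. Phys.* 2 (1961).

[CNDK] M. Courdurier, F. Noo, M. Defrise, H. Kudo, Solving the interior problem of computed tomography using a priori knowledge, *Inverse Problems* 24 (2008), 065001.

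[Dy] F. J. Dyson, Integral representations of causal commutators, *Phys. Rev.* 110 (1958).

[Fi] S. Finski, Metric entropy of the space of holomorphic functions, arXiv:2607.18890.

[FN] J. E. Fornæss, R. Narasimhan, The Levi problem on complex spaces with singularities, *Math. Ann.* 248 (1980).

[GG] I. M. Gelfand, M. I. Graev, Crofton's function and inversion formulas in real integral geometry, *Funct. Anal. Appl.* 25 (1991).

[Hä] C. Hägg, An ellipse criterion for exact nonuniqueness in the planar interior Radon problem, arXiv:2608.29442.

[Hö1] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[Hö2] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[JL] R. Jost, H. Lehmann, Integral-Darstellung kausaler Kommutatoren, *Nuovo Cimento* 5 (1957).

[KT] A. Katsevich, A. Tovbis, Finite Hilbert transform with incomplete data: null-space and singular values, *Inverse Problems* 28 (2012).

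[KCND] H. Kudo, M. Courdurier, F. Noo, M. Defrise, Tiny a priori knowledge solves the interior problem in computed tomography, *Phys. Med. Biol.* 53 (2008), 2207–2231.

[Ma] P. Maass, The interior Radon transform, *SIAM J. Appl. Math.* 52 (1992), 710–724.

[Na] F. Natterer, *The Mathematics of Computerized Tomography*, Wiley–Teubner, 1986.

[Ni] S. Nivoche, Proof of a conjecture of Zahariuta concerning a problem of Kolmogorov on the $\epsilon$-entropy, *Invent. Math.* 158 (2004).

[Qu] E. T. Quinto, Singularities of the X-ray transform and limited data tomography in $\mathbb R^2$ and $\mathbb R^3$, *SIAM J. Math. Anal.* 24 (1993).

[Sh] B. Shiffman, On the removal of singularities of analytic sets, *Michigan Math. J.* 15 (1968), 111–120.

[YYWW] Y. Ye, H. Yu, Y. Wei, G. Wang, A general local reconstruction approach based on a truncated Hilbert transform, *Int. J. Biomed. Imaging* (2007), 63634.

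[Za] V. Zakharyuta, Kolmogorov problem on widths asymptotics and pluripotential theory, *Contemp. Math.* 481 (2009).
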